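\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\err}{\mathcal{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
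\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}

\title{On the discreteness and the Weyl law of electromagnetic transmission eigenvalues for non-magnetic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Acoustic transmission eigenvalues are discrete as soon as the contrast is uniformly positive or uniformly negative near the boundary of the scatterer.
For Maxwell's equations in non-magnetic media, results of this type have required a permittivity which is constant and isotropic near the boundary.
We prove discreteness for Lipschitz domains and all bounded measurable, uniformly positive, anisotropic permittivities whose contrast is definite near the boundary.
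Under the same assumptions we show that the eigenvalues obey a Weyl law.
Further, we prove that discreteness persists if the contrast changes its sign transversally on the boundary itself.
The proofs join local estimates by means of corrected multipliers, a technique which Halla devised for the equations of stellar oscillations.
\end{abstract}

\section{Introduction}\label{sec:intro}

This article is concerned with the transmission eigenvalue problem for Maxwell's equations in a non-magnetic medium,
\begin{subequations}\label{eq:ITP}
\begin{align}
\curl\curl\bw-\lambda\eps\bw&=0\quad\text{in }D,\\
\label{eq:ITP-v}
\curl\curl\bv-\lambda\bv&=0\quad\text{in }D,\\
\boldsymbol{\nu}\times(\bw-\bv)=\boldsymbol{\nu}\times\curl(\bw-\bv)&=0\quad\text{on }\partial D.
\end{align}
\end{subequations}
Here $D\subset\R^3$ is the scatterer, $\boldsymbol{\nu}$ is its outer normal, the matrix field $\eps$ is the relative permittivity and $\lambda$ is the square of the wave number.
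The numbers $\lambda\in\C\setminus\{0\}$ for which \eqref{eq:ITP} has a non-trivial solution are the transmission eigenvalues.
If an incident wave is not scattered by the medium, then the incident field $\bv$ and the total field $\bw$ solve \eqref{eq:ITP}.
Sampling methods in inverse scattering have to avoid these eigenvalues, and so the first question is whether they form a discrete set \cite{Haddar04}.
The problem is neither selfadjoint nor elliptic, and its analysis depends on the sign of the contrast $Q:=\eps-I$.

If $Q$ is uniformly definite in all of $D$, then there is an infinite discrete set of real eigenvalues \cite{CGH10}; see \cite{CH11} for media with cavities.
For the Helmholtz equation Sylvester \cite{Sylvester12} showed that discreteness requires the sign condition only near $\partial D$, even for bounded measurable coefficients.
We refer to \cite{LV13,NN17} for related results, to \cite{Robbiano16,PV17,NN21} for Weyl laws, and to \cite{CV26} for a recent survey.
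For Maxwell's equations the results which restrict the sign only near $\partial D$ fall into two groups.
Chesnel \cite{Chesnel12}, Cakoni and Nguyen \cite{CN21}, and Fornerod and Nguyen \cite{FN22} need a magnetic permeability which differs from that of the background on $\partial D$, and this excludes \eqref{eq:ITP}.
Cakoni, Haddar and Meng \cite{CHM15} and Haddar and Meng \cite{HM18} treat \eqref{eq:ITP}, but assume that $\eps$ is a constant multiple of the identity near a smooth boundary.
For smooth scalar $\eps$ of this kind \cite{HM18} also proves that the generalized eigenfunctions are complete.
In addition, Vodev \cite{Vodev21} found eigenvalue-free regions for smooth scalar coefficients.
To our knowledge, the counterpart of Sylvester's theorem for \eqref{eq:ITP} has remained open, and no Weyl law is available for \eqref{eq:ITP} in general domains.

The key ingredient of our analysis is taken from Halla's work \cite{Halla22} on the equations of stellar oscillations.
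There the interior of a star and its atmosphere call for different test functions, which are joined across a transition layer by a smooth multiplier $\sigma$.
Multiplication by $\sigma$ does not preserve the kernel of the leading part of the operator, and therefore the product is repaired by a compact correction.
We meet a similar situation in \eqref{eq:ITP}.
Where $Q>0$ an energy estimate controls $\bw$, where $Q<0$ another one controls $\bv$, and in the interior we have to rely on the regularity of solutions to \eqref{eq:ITP-v}.
A cut-off function does not preserve gradients, and it even leads out of the energy space.
With a corrected multiplier all three arguments become local and can be combined.
This gives our first main result, Theorem~\ref{thm:definite}: the eigenvalues are discrete if $D$ is a Lipschitz domain, $\eps\in L^\infty$, and $Q$ is definite near $\partial D$.

Our second main result, Theorem~\ref{thm:transversal}, admits contrasts which pass transversally through zero on $\partial D$.
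All the cited works exclude a change of sign along a connected boundary, and already for the Helmholtz equation it can destroy the Fredholm property \cite{Chesnel16}.
In \cite{Halla22} the multiplier leaves the real axis inside the transition layer.
Here the role of its imaginary part is played by a skew-adjoint operator, which is built from a flow along $\partial D$.
Its commutator with $Q$ is positive where $Q$ vanishes.
This step is a virial argument in the spirit of Mourre \cite{Mourre81}.

Our third main result, Theorem~\ref{thm:weyl}, is a Weyl law under the assumptions of Theorem~\ref{thm:definite}.
For an isotropic medium $\eps=nI$ it reads
\begin{align*}
\#\{\text{transmission eigenvalues with }|\lambda|\le t\}
\sim\frac{t^{3/2}}{3\pi^2}\int_D\big(1+n^{3/2}\big)\,\mathrm{d}x,\qquad t\to\infty.
\end{align*}
In particular, there are infinitely many eigenvalues, whatever the sign of the contrast inside of $D$.

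The article is organized in the following way.
Section~\ref{sec:prelim} contains the assumptions, a reformulation of \eqref{eq:ITP} and a criterion for discreteness.
In Section~\ref{sec:definite} we construct the corrected multiplier, prove the local estimate and treat contrasts which are definite near the boundary.
Section~\ref{sec:transversal} adds the transition between the two signs.
In Section~\ref{sec:weyl} we compare \eqref{eq:ITP} with two perfectly conducting cavities and derive the Weyl law.
Section~\ref{sec:conclusion} summarizes the results and names the questions which we leave open.

\section{Preliminaries}\label{sec:prelim}

We describe the admissible media in Section~\ref{subsec:assumptions}, collect some notions from operator theory in Section~\ref{subsec:defs}, and rewrite the eigenvalue problem in Section~\ref{subsec:formulation}.

\subsection{Assumptions on the medium}\label{subsec:assumptions}

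Throughout, $D\subset\R^3$ is a bounded Lipschitz domain, and $\eps\in L^\infty(D,\R^{3\times3})$ is symmetric with $\eps\ge\underline{\eps}I$ for a constant $\underline{\eps}>0$.
Function spaces are complex and refer to $D$ unless another set is indicated.
Bold letters denote vector fields and their spaces.
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and the norm of $L^2$ and $\bL^2$, and $H^{-k}$ for the dual of $H^k_0$.
The space $\bH_0(\curl)$ is the closure of the test fields in the graph norm of $\curl$, and $\curl^2:=\curl\curl$.

We call a point of $\partial D$ \emph{definite} if there are a neighborhood $O$ of it and $c>0$ such that either $Q\ge cI$ a.e.\ in $O\cap D$ or $Q\le-cI$ a.e.\ in $O\cap D$.
The remaining points of $\partial D$ form a compact set $\Sigma$.
Thus $\Sigma=\emptyset$ means that the contrast is definite near the boundary.

\begin{definition}\label{def:transversal}
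The contrast is \emph{transversal} if there are a vector field $\bb\in C^2_c(\R^3,\R^3)$ and an open set $O\supset\Sigma\cup\supp\bb$ such that
\begin{enumerate}
\item the flow $\Phi_t$ of $\bb$ satisfies $\Phi_t(D)=D$ for all $t\in\R$,
\item $Q$ coincides in $O\cap D$ with a Lipschitz function on $O$ which vanishes on $\Sigma$,
\item $\partial_\bb Q:=(\bb\cdot\nabla)Q\ge I$ a.e.\ in the intersection of $D$ with a neighborhood of $\Sigma$.
\end{enumerate}
\end{definition}

If $\Sigma=\emptyset$, then this holds with $\bb=0$.
For the main example with $\Sigma\neq\emptyset$ let $\partial D$ be of class $C^3$, let $\eps=nI$ near $\partial D$ with a $C^1$-function $n$, and let $1$ be a regular value of $n|_{\partial D}$.
Then $\Sigma=\{x\in\partial D\colon n(x)=1\}$.
Near each point of $\Sigma$ a multiple of a tangential coordinate field of a boundary chart satisfies $\partial_\bb n\ge1$, and a partition of unity yields $\bb$.
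A simple instance is the unit ball with $n(x)=1+x_1/2$.

\subsection{Multiplicities and singular values}\label{subsec:defs}

Let $\mathcal A(\lambda)$ be a bounded operator between two Hilbert spaces which depends holomorphically on $\lambda$.
For $k\ge1$ consider the space of polynomials $x(\lambda)=\sum_{j<k}(\lambda-\lambda_0)^jx_j$ with $\mathcal A(\lambda)x(\lambda)=O(|\lambda-\lambda_0|^k)$.
We call their coefficients \emph{chains}, and we denote the supremum over $k$ of the dimensions of these spaces by $\mult(\mathcal A,\lambda_0)$.
This number does not change if $\mathcal A$ is multiplied from either side by an invertible holomorphic function, or if the variable is changed biholomorphically.
In particular, for a bounded operator $K$ the multiplicity of $\tau\mapsto I-\tau K$ at $\tau_0\neq0$ is the algebraic multiplicity of $1/\tau_0$ as an eigenvalue of $K$.

The singular values of a compact operator $K$ are denoted by $s_1(K)\ge s_2(K)\ge\dots$.
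We use the inequalities of Ky Fan \cite[Chapter~II]{GK69},
\begin{align}\label{eq:fan}
s_{i+j-1}(K+K')\le s_i(K)+s_j(K'),\qquad s_{i+j-1}(KK')\le s_i(K)s_j(K').
\end{align}

\subsection{The operator formulation}\label{subsec:formulation}

We introduce the spaces
\begin{align*}
\bU:=\{\bu\in\bH_0(\curl)\colon\curl\bu\in\bH_0(\curl)\},\quad
\bV:=\{\bv\in\bL^2\colon\div\bv=0\},\quad
\bX:=\bU\times\bV
\end{align*}
with $\|\bu\|_\bU:=\|\curl^2\bu+\bu\|$ and the $\bL^2$-norm on $\bV$.
For a parameter $\kappa\ge1$ let
\begin{align*}
L:=\curl^2+\kappa^2,\qquad L_\eps:=\curl^2+\kappa^2\eps=L+\kappa^2Q.
\end{align*}
If we extend $\bu\in\bU$ by zero and apply the Fourier transform, we find that $\curl\bu\in\bH^1_0$ and
\begin{align}\label{eq:norm}
\|L\bu\|^2=\|\nabla\curl\bu\|^2+2\kappa^2\|\curl\bu\|^2+\kappa^4\|\bu\|^2\ge\|\bu\|_\bU^2.
\end{align}
The Hilbert space $\bU$ contains $\bH^2_0$ and $\nabla H^1_0$, and it is the sum of these two spaces.

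\begin{lemma}\label{lem:decomposition}
Each $\bu\in\bH_0(\curl)$ can be written as $\bu=\bz+\nabla p$, where $\bz\in\bH^1_0$ and $p\in H^1_0$ depend linearly on $\bu$ and
\begin{align*}
\|p\|_{H^1}\le C\|\bu\|,\qquad\|\bz\|_{\bH^1}\le C(\|\bu\|+\|\curl\bu\|).
\end{align*}
If $\bu\in\bU$, then $\bz\in\bH^2_0$ and $\|\bz\|_{\bH^2}\le C\|\bu\|_\bU$.
\end{lemma}
\begin{proof}
Let $H^s_{\overline D}$ be the space of elements of $H^s(\R^3)$ with support in $\overline D$.
It equals $H^s_0$ for $s=1,2$.
Costabel and McIntosh \cite[Theorem~4.6]{CM10} constructed operators $\mathcal R_1,\mathcal R_2,\mathcal R_\infty$ with
$\bu=\nabla\mathcal R_1\bu+\mathcal R_2\curl\bu+\mathcal R_\infty\bu$
for fields supported in $\overline D$.
For all $s,s'$ the first two operators are bounded from $H^s_{\overline D}$ to $H^{s+1}_{\overline D}$, and the third one from $H^s_{\overline D}$ to $H^{s'}_{\overline D}$.
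We set $p:=\mathcal R_1\bu$ and $\bz:=\mathcal R_2\curl\bu+\mathcal R_\infty\bu$.
\end{proof}

It follows that the test fields are dense in $\bU$.
Hence the space $\bU'$ of bounded antilinear functionals on $\bU$ consists of distributions.
For $\bv\in\bL^2$ the distribution $L\bv$ belongs to $\bU'$ and acts as $\bu'\mapsto\la\bv,L\bu'\ra$.

As usual we understand \eqref{eq:ITP} as the eigenvalue problem for
\begin{align*}
A(\bw,\bv):=(\eps^{-1}\curl^2\bw,\curl^2\bv),
\end{align*}
defined for all $\bw,\bv\in\bL^2$ with $\curl^2\bv\in\bL^2$ and $\bw-\bv\in\bU$.
The \emph{multiplicity} of $\lambda\neq0$ is $m(\lambda):=\dim\bigcup_k\ker(A-\lambda)^k$.
We say that the transmission eigenvalues are \emph{discrete} if
\begin{align*}
N(t):=\sum_{0<|\lambda|\le t}m(\lambda)<\infty\qquad\text{for all }t>0.
\end{align*}
Following \cite{Sylvester12} we pass to a triangular system.
Let
\begin{align*}
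S\colon\bU\times\bL^2\to\bL^2\times\bU',\qquad S(\bu,\bv):=(L_\eps\bu-Q\bv,\,L\bv).
\end{align*}
The embedding $\bU\hookrightarrow\bL^2$ is not compact.
The next lemma rescales the gradients, so that they no longer appear together with the spectral parameter.

\begin{lemma}\label{lem:mult}
Let $P$ be a bounded projection in $\bU$ with kernel $\nabla H^1_0$, and let $B_P(\bu,\bv):=(\eps P\bu,\bv)$.
For $\lambda_0\neq0$ the number $m(\lambda_0)$ equals the multiplicity of $S-\tau B_P\colon\bX\to\bL^2\times\bU'$ at $\tau=\lambda_0+\kappa^2$.
\end{lemma}
\begin{proof}
For $(\be,\bv)\in\bX$ let
$\mathcal A(\lambda)(\be,\bv):=\big(\curl^2\be-\lambda(\eps\be+Q\bv),\,\curl^2\bv-\lambda\bv\big)$.
Put $\bw_j=\be_j+\bv_j$ and add the two components.
We see that the chains of $\mathcal A$ at $\lambda_0$ are the solutions of $(A-\lambda_0)(\bw_j,\bv_j)=(\bw_{j-1},\bv_{j-1})$ with $\bw_{-1}=\bv_{-1}=0$.
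Note that these equations imply $\div\bv_j=0$, because $\lambda_0\neq0$.
Thus $m(\lambda_0)=\mult(\mathcal A,\lambda_0)$.
Since $\curl P\bu=\curl\bu$, we have
\begin{align*}
\mathcal A(\lambda)\diag\big(\lambda P-\kappa^2(I-P),\,I\big)=\diag(\lambda I,I)\big(S-(\lambda+\kappa^2)B_P\big),
\end{align*}
and both diagonal factors are invertible for $\lambda\neq0$.
\end{proof}

Let $\bZ$ be the orthogonal complement of $\bH^2_0\cap\nabla H^1_0$ in $\bH^2_0$.
By Lemma~\ref{lem:decomposition} the bounded map $\bZ\times H^1_0\to\bU$, $(\bz,p)\mapsto\bz+\nabla p$ is bijective.
Hence the projection $P_\bZ$ onto $\bZ$ along $\nabla H^1_0$ is bounded from $\bU$ to $\bH^2_0$.
We set
\begin{align*}
B:=B_{P_\bZ},\qquad|(\bu,\bv)|_*:=\|P_\bZ\bu\|_{\bH^1}+\|\bv\|_{\bH^{-1}}.
\end{align*}
For $\bv\in\bV$ and $\bu'\in\bU$ we have $\la\bv,\bu'\ra=\la\bv,P_\bZ\bu'\ra$.
So there is a constant $C_0\ge1$ such that
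\begin{align}\label{eq:C0}
\|\bff\|+\|\bg\|_{\bU'}\le C_0|y|_*\qquad\text{for }(\bff,\bg)=By,\ y\in\bX.
\end{align}

\begin{proposition}\label{prop:criterion}
Assume that there are $\kappa\ge1$ and $C>0$ such that
\begin{align}\label{eq:criterion}
\|x\|_\bX\le C|y|_*\qquad\text{for all }x,y\in\bX\text{ with }Sx=By.
\end{align}
Then the transmission eigenvalues are discrete.
\end{proposition}
\begin{proof}
By \eqref{eq:criterion} the assignment $Ky:=x$ defines a linear operator on the subspace $\{y\in\bX\colon By\in S\bX\}$.
It is compact, because by Rellich's theorem each bounded sequence in $\bX$ has a subsequence which is Cauchy for $|\cdot|_*$.
We extend $K$ by continuity to the closure of this subspace and by zero to its orthogonal complement.
A chain of $S-\tau B$ at $\tau_0$ satisfies $Sx_j=B(\tau_0x_j+x_{j-1})$, and hence $x_j=K(\tau_0x_j+x_{j-1})$.
So it is a chain of $I-\tau K$.
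The claim follows from Lemma~\ref{lem:mult} and the spectral theory of compact operators.
\end{proof}

Note that this criterion does not require $S$ to be surjective.

\section{Contrasts which are definite near the boundary}\label{sec:definite}

In this section and the next one all constants $C$ are independent of $\kappa\ge1$ and of the fields.
We consider $(\bu,\bv)\in\bU\times\bL^2$ and set
\begin{align}\label{eq:setting}
(\bff,\bg):=S(\bu,\bv),\qquad\bw:=\bv-\kappa^2\bu.
\end{align}
The first equation can be written in two ways,
\begin{align}\label{eq:twoways}
Q\bw=L\bu-\bff\qquad\text{and}\qquad Q\bv=L_\eps\bu-\bff.
\end{align}
Let $F$ be any number with $F\ge\|\bff\|+\|\bg\|_{\bU'}$, and let
\begin{align}\label{eq:EF}
E:=\|\bw\|+F,\qquad\err:=\kappa^{-1}E^2+FE.
\end{align}
From \eqref{eq:norm} and \eqref{eq:twoways} we obtain
\begin{align}\label{eq:basic}
\|L\bu\|+\|\bu\|_\bU+\kappa\|\curl\bu\|+\kappa^2\|\bu\|+\|\bv\|\le CE.
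\end{align}

We would like to test the equation $L\bv=\bg$ with $\sigma\bu$, where $\sigma\in C^\infty_c(\R^3,\R)$.
However, $\curl(\sigma\bu)$ contains the term $\nabla\sigma\times\bu$, which is merely in $\bL^2$, and so in general $\sigma\bu\notin\bU$.
As in \cite{Halla22} we modify the product in such a way that the kernel of the leading part is preserved.
With $\bu=\bz+\nabla p$ from Lemma~\ref{lem:decomposition} let
\begin{align*}
T_\sigma\bu:=\sigma\bz+\nabla(\sigma p)=\sigma\bu+p\nabla\sigma.
\end{align*}
The operator $T_\sigma$ is bounded in $\bU$ and does not depend on $\kappa$.
Since $\curl\bz=\curl\bu$, it satisfies
\begin{align}\label{eq:commutator}
LT_\sigma\bu=\sigma L\bu+[\curl^2,\sigma]\bz+\kappa^2p\nabla\sigma,
\end{align}
where the commutator $[\curl^2,\sigma]$ is a differential operator of first order.
The following lemma makes no assumption on $\Sigma$.

\begin{lemma}\label{lem:local}
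For each compact set $G\subset\overline D\setminus\Sigma$ there is a constant $C_G$ such that, with the notation \eqref{eq:setting} and \eqref{eq:EF},
\begin{align*}
\|\bw\|^2_{\bL^2(G\cap D)}\le C_G\,\err.
\end{align*}
\end{lemma}
\begin{proof}
Let $\chi\in C^\infty_c(\R^3,\R)$ and $\sigma:=\chi^2$.
The constants in this proof may depend on $\chi$.

\emph{testing with $T_\sigma\bu$:}
The equation $\kappa^2\bv=\bg-\curl^2\bv$ shows that $\|\bv\|_{\bH^{-2}}\le C\kappa^{-2}E$.
By interpolation between $\bL^2$ and $\bH^{-2}$ (see \cite[Theorem~B.8]{McLean00}) we get $\|\bv\|_{\bH^{-1}}\le C\kappa^{-1}E$.
Lemma~\ref{lem:decomposition} and \eqref{eq:basic} give $\|\bz\|_{\bH^1}\le C\kappa^{-1}E$ and $\kappa^2\|p\|_{H^1}\le CE$.
As $p\nabla\sigma\in\bH^1_0$, we deduce from \eqref{eq:commutator} that
\begin{align*}
|\la\bv,\sigma L\bu\ra|
\le\|\bg\|_{\bU'}\|T_\sigma\bu\|_\bU+C\|\bv\|\,\|\bz\|_{\bH^1}+C\kappa^2\|\bv\|_{\bH^{-1}}\|p\|_{H^1}\le C\err.
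\end{align*}
With \eqref{eq:twoways} this yields
\begin{align}\label{eq:orth}
|\la\sigma Q\bw,\bv\ra|\le C\err.
\end{align}

\emph{two energy inequalities:}
We insert first $\bv=\bw+\kappa^2\bu$ and then $\bw=\bv-\kappa^2\bu$.
By \eqref{eq:twoways} and the symmetry of $Q$,
\begin{align*}
\la\sigma Q\bw,\bv\ra
=\la\sigma Q\bw,\bw\ra+\kappa^2\la L\bu-\bff,\sigma\bu\ra
=\la\sigma Q\bv,\bv\ra-\kappa^2\la\sigma\bu,L_\eps\bu-\bff\ra.
\end{align*}
Due to \eqref{eq:basic} we have $\kappa^2|\la\bff,\sigma\bu\ra|\le CFE$ and
\begin{align*}
\kappa^2\Re\la\curl^2\bu,\sigma\bu\ra
=\kappa^2\|\chi\curl\bu\|^2+\kappa^2\Re\la\curl\bu,\nabla\sigma\times\bu\ra\ge-C\kappa^{-1}E^2.
\end{align*}
We take real parts and use \eqref{eq:orth} to arrive at
\begin{align}
\label{eq:plus}
\la\sigma Q\bw,\bw\ra+\kappa^4\|\chi\bu\|^2&\le C\err,\\
\label{eq:minus}
-\la\sigma Q\bv,\bv\ra+\underline{\eps}\,\kappa^4\|\chi\bu\|^2&\le C\err.
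\end{align}

\emph{definite boundary points:}
If $Q\ge cI$ on $D\cap\supp\chi$ with $c>0$, then \eqref{eq:plus} gives
\begin{align}\label{eq:chiw}
\|\chi\bw\|^2\le C\err.
\end{align}
If $Q\le-cI$ on $D\cap\supp\chi$, then \eqref{eq:minus} bounds $\|\chi\bv\|^2+\kappa^4\|\chi\bu\|^2$ by $C\err$, and \eqref{eq:chiw} follows again.

\emph{interior points:}
Let $\supp\chi\subset D$.
We test $L\bv=\bg$ with elements of $\nabla H^1_0$ and find $\|\div\bv\|_{H^{-1}}\le F$.
Hence $(\kappa^2-\Delta)\bv=\bg-\nabla\div\bv$ has $\bH^{-2}$-norm at most $CF$.
Thus in
\begin{align*}
(\kappa^2-\Delta)(\chi\bv)=\chi(\kappa^2-\Delta)\bv-[\Delta,\chi]\bv
\end{align*}
the first term is bounded by $CF$ in $\bH^{-2}(\R^3)$, and the second one by $CE$ in $\bH^{-1}(\R^3)$.
The symbol $\kappa^2+|\xi|^2$ is at least $1+|\xi|^2$ and at least $\kappa(1+|\xi|^2)^{1/2}$.
Therefore $\|\chi\bv\|\le C(F+\kappa^{-1}E)$, and so $\|\chi\bv\|^2\le C\err$.
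Now \eqref{eq:minus} yields $\kappa^4\|\chi\bu\|^2\le C\err$ regardless of the sign of $Q$, and \eqref{eq:chiw} holds in this case too.

For each point of $G$ one of the three cases applies with a function $\chi$ which equals $1$ near that point.
A finite covering of $G$ completes the proof.
\end{proof}

For $\sigma\equiv1$ and the Helmholtz equation, the identities behind \eqref{eq:plus} and \eqref{eq:minus} appear in \cite{Sylvester12}.

\begin{proposition}\label{prop:bijective}
Let $\Sigma=\emptyset$.
Then $S\colon\bU\times\bL^2\to\bL^2\times\bU'$ is an isomorphism for all sufficiently large $\kappa$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:local} with $G=\overline D$ and $F=\|\bff\|+\|\bg\|_{\bU'}$.
It gives $E^2\le C(\kappa^{-1}E^2+FE)$, and hence $E\le CF$ for large $\kappa$.
By \eqref{eq:basic} the operator $S$ is injective and has closed range.
Let $(\bv',\bu')\in\bL^2\times\bU$ annihilate the range, i.e.
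\begin{align*}
\la L_\eps\bu-Q\bv,\bv'\ra+\la\bv,L\bu'\ra=0\qquad\text{for all }(\bu,\bv)\in\bU\times\bL^2.
\end{align*}
Then $L\bu'=Q\bv'$, and $\la L_\eps\bu,\bv'\ra=0$ for all $\bu\in\bU$.
The field $\tilde\bv:=\bv'+\kappa^2\bu'$ satisfies $L_\eps\bu'-Q\tilde\bv=0$ and
\begin{align*}
\la L\bu,\tilde\bv\ra=\la L\bu,\bv'\ra+\kappa^2\la\bu,L\bu'\ra=\la L_\eps\bu,\bv'\ra=0\qquad\text{for all }\bu\in\bU.
\end{align*}
So $S(\bu',\tilde\bv)=0$, which implies $\bu'=\bv'=0$.
\end{proof}

We have reached the first main result.

\begin{theorem}\label{thm:definite}
Let $D$ be a bounded Lipschitz domain and let $\eps\in L^\infty(D,\R^{3\times3})$ be symmetric and uniformly positive definite.
If every point of $\partial D$ is definite, then the transmission eigenvalues of \eqref{eq:ITP} have finite multiplicities and no accumulation point in $\C$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:bijective} and \eqref{eq:C0} imply \eqref{eq:criterion}, so that Proposition~\ref{prop:criterion} applies.
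\end{proof}

\section{Contrasts which change sign on the boundary}\label{sec:transversal}

Now we admit $\Sigma\neq\emptyset$.
Lemma~\ref{lem:local} says that for large $\kappa$ and small data the field $\bw$ is concentrated near $\Sigma$.
There $Q$ is small, and no bounded multiplier makes $\la\sigma Q\bw,\bw\ra$ coercive.
We therefore transport the fields along the flow of $\bb$, which replaces $Q$ by $\partial_\bb Q$.
Since $\bw$ is only square integrable, we work with difference quotients.

Let the contrast be transversal and $|t|\le1$.
With the Jacobian matrix $\Phi_t'$ of $\Phi_t$ we define
\begin{align*}
U_t\bh:=\bh\circ\Phi_t,\qquad W_t\bh:=(\Phi_t')^\top U_t\bh,\qquad J_t:=\det(\Phi_t')\,(\Phi_t')^{-1}.
\end{align*}
The matrix fields $\Phi_t'-I$ and $J_t-I$ have $C^1$-norm at most $C|t|$, and the $\bL^2$-adjoint of $U_t$ is $U_t^*=\det(\Phi_{-t}')\,U_{-t}$.
Hence
\begin{align}\label{eq:flow}
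\begin{split}
&\|(U_t^*-U_{-t})\bh\|\le C|t|\,\|\bh\|,\qquad
\|U_t\bh-\bh\|\le C|t|\,\|\bh\|_{\bH^1},\\
&\|W_t\bh-\bh\|_{\bH^1}\le C|t|\,\|\bh\|_{\bH^2}
\end{split}
\end{align}
for $\bh$ in $\bL^2$, $\bH^1_0$ and $\bH^2_0$ respectively.
The operator $W_t$ is the pull-back of one-forms.
It preserves $\bH^1_0$ and $\bH_0(\curl)$, and
\begin{align}\label{eq:pullback}
W_t\nabla p=\nabla(p\circ\Phi_t),\qquad\curl W_t\bu=J_tU_t\curl\bu.
\end{align}
For $\bu\in\bU$ we have $\bc:=\curl\bu\in\bH^1_0$, and thus $W_t\bu\in\bU$.
By the chain rule $\|\curl(J_tU_t\bc)-U_t\curl\bc\|\le C|t|\,\|\bc\|_{\bH^1}$.
Together with $\|W_t\bu-U_t\bu\|\le C|t|\,\|\bu\|$ and \eqref{eq:norm} this shows
\begin{align}\label{eq:intertwine}
\|LW_t\bu-U_tL\bu\|\le C|t|\,\|L\bu\|.
\end{align}

\begin{lemma}\label{lem:virial}
Let the contrast be transversal.
Let $(\bu,\bv),y\in\bX$ satisfy $S(\bu,\bv)=By$, and let $\bw$ and $E$ be given by \eqref{eq:setting} and \eqref{eq:EF} with $F:=C_0|y|_*$.
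Then
\begin{align*}
|\la(\partial_\bb Q)\bw,\bw\ra|\le C\big(\|Q\bw\|+F\big)E.
\end{align*}
\end{lemma}
\begin{proof}
The data have the form $\bff=\eps\bz_0$ and $\bg=\bv_0$, where $\bz_0\in\bH^1_0$, $\bv_0\in\bV$ and $\|\bz_0\|_{\bH^1}+\|\bv_0\|_{\bH^{-1}}\le F$.
We abbreviate $H:=\|Q\bw\|+F$.
By \eqref{eq:twoways} we have $\|L\bu\|\le H\le CE$.
Let $0<t\le1$.

\emph{the commutator with $Q$:}
The functions $Q_t:=t^{-1}(Q\circ\Phi_t-Q)$ vanish outside of $\supp\bb$ and are uniformly bounded.
By Rademacher's theorem they converge a.e.\ to $\partial_\bb Q$ as $t\to0$.
Further, $U_t\bw\to\bw$ in $\bL^2$.
Since $Q$ is symmetric, we obtain
\begin{align}\label{eq:limit}
t^{-1}\Re\la(U_t-U_t^*)(Q\bw),\bw\ra=\Re\la Q_tU_t\bw,\bw\ra\longrightarrow\la(\partial_\bb Q)\bw,\bw\ra.
\end{align}
We have to bound the left-hand side by $CHE$.

\emph{the commutator with $L$:}
From $U_t\bff-\bff=tQ_tU_t\bz_0+\eps(U_t\bz_0-\bz_0)$ we get $\|U_t\bff-\bff\|\le CtF$, and likewise for $U_{-t}$.
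Let $\bd_t:=(W_t-W_{-t})\bu\in\bU$.
We insert $Q\bw=L\bu-\bff$ and use \eqref{eq:flow} and \eqref{eq:intertwine} to find
\begin{align*}
\|(U_t-U_t^*)(Q\bw)-L\bd_t\|\le CtH.
\end{align*}
So it remains to bound the real part of $\la L\bd_t,\bw\ra=\la L\bd_t,\bv\ra-\kappa^2\la L\bd_t,\bu\ra$ by $CtHE$.

\emph{the two remaining terms:}
We write $\bu=\bz+\nabla p$ as in Lemma~\ref{lem:decomposition}.
The field $\bv_0$ is orthogonal to $\nabla H^1_0$, and $W_{\pm t}$ preserve this space.
Thus \eqref{eq:flow} gives
\begin{align*}
|\la\bv,L\bd_t\ra|=|\la\bv_0,\bd_t\ra|=|\la\bv_0,(W_t-W_{-t})\bz\ra|\le CtF\|\bz\|_{\bH^2}\le CtHE.
\end{align*}
For the other term we integrate by parts.
With $\bc=\curl\bu$ and \eqref{eq:pullback},
\begin{align*}
\la L\bd_t,\bu\ra=\la(J_tU_t-J_{-t}U_{-t})\bc,\bc\ra+\kappa^2\la(W_t-W_{-t})\bu,\bu\ra.
\end{align*}
Both operators in parentheses differ from the skew-adjoint operator $U_t-U_t^*$ by at most $Ct$ in the operator norm of $\bL^2$.
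Hence by \eqref{eq:norm}
\begin{align*}
\kappa^2|\Re\la L\bd_t,\bu\ra|\le Ct\big(\kappa^2\|\bc\|^2+\kappa^4\|\bu\|^2\big)\le Ct\|L\bu\|^2\le CtHE.
\end{align*}
The claim now follows from \eqref{eq:limit}.
\end{proof}

The second main result combines this estimate near $\Sigma$ with Lemma~\ref{lem:local} away from $\Sigma$.

\begin{theorem}\label{thm:transversal}
Let $D$ be a bounded Lipschitz domain and let $\eps\in L^\infty(D,\R^{3\times3})$ be symmetric and uniformly positive definite.
If the contrast is transversal in the sense of Definition~\ref{def:transversal}, then the transmission eigenvalues of \eqref{eq:ITP} have finite multiplicities and no accumulation point in $\C$.
\end{theorem}
\begin{proof}
We verify \eqref{eq:criterion} and keep the notation of Lemma~\ref{lem:virial}.
By \eqref{eq:C0} the number $F=C_0|y|_*$ is admissible in Lemma~\ref{lem:local}.
For $\delta>0$ we choose an open neighborhood $O_\delta$ of $\Sigma$ such that $|Q|\le\delta$ and $\partial_\bb Q\ge I$ a.e.\ in $O_\delta\cap D$.
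With $r:=\|\bw\|_{\bL^2(D\setminus O_\delta)}$ we have
\begin{align*}
\|\bw\|^2\le\la(\partial_\bb Q)\bw,\bw\ra+Cr^2,\qquad\|Q\bw\|\le\delta E+Cr.
\end{align*}
As $r\le E$ and $F\le E$, Lemma~\ref{lem:virial} yields $E^2\le C_1(\delta E+r+F)E$, where $C_1$ depends neither on $\delta$ nor on $\kappa$.
We fix $\delta:=1/(2C_1)$ and get $E\le2C_1(r+F)$.
Lemma~\ref{lem:local} with $G=\overline D\setminus O_\delta$ then shows that
\begin{align*}
E^2\le C(\kappa^{-1}E^2+FE).
\end{align*}
For large $\kappa$ it follows that $E\le CF$, and by \eqref{eq:basic} this is \eqref{eq:criterion}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:transversal} also holds for the acoustic problem $\Delta w+\lambda\eps w=0$, $\Delta v+\lambda v=0$, $w-v\in H^2_0$, with scalar $\eps$ and in any dimension.
One replaces $\curl^2$ by $-\Delta$, $\curl\bu$ by $\nabla u$, $\bU$ by $H^2_0$ and $\bV$ by $L^2$.
The gradient part is absent, so that the proofs apply with $z=u$, $p=0$, $P_\bZ=I$, $W_t=U_t$ and $J_t=(\Phi_t')^\top$.
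\end{remark}

\section{The Weyl law}\label{sec:weyl}

In this section $\kappa\ge1$ is fixed, and constants may depend on it.
We compare \eqref{eq:ITP} with the cavity problem $\curl^2\be=\nu\eps\be$, $\be\in\bH_0(\curl)$.
For Lipschitz domains and bounded measurable, uniformly positive definite $\eps$, its positive eigenvalues $\nu_j$ satisfy
\begin{align}\label{eq:cavity}
\#\{j\colon\nu_j\le t\}\sim c_\eps t^{3/2},\qquad
c_\eps:=\frac{1}{24\pi^3}\int_D\int_{|\xi|=1}\big(\Lambda_1^{-3/2}+\Lambda_2^{-3/2}\big)\,\mathrm{d}S(\xi)\,\mathrm{d}x,
\end{align}
see Birman and Filonov \cite{BF07} and also \cite{Filonov14}.
Here $\Lambda_1(x,\xi)$ and $\Lambda_2(x,\xi)$ are the positive eigenvalues of the map $a\mapsto-\eps(x)^{-1}(\xi\times(\xi\times a))$ on $\C^3$.
For $\eps=nI$ one has $c_\eps=(3\pi^2)^{-1}\int_Dn^{3/2}\,\mathrm{d}x$.

Let $\bL^2_\eps$ be $\bL^2$ with the scalar product $\la\eps\cdot,\cdot\ra$.
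Let $\bV_\eps$ be the orthogonal complement of $\nabla H^1_0$ in $\bL^2_\eps$, and $P_\eps$ the orthogonal projection onto it.
Note that $\bV_I=\bV$.
Let $G_\eps\bh$ be the solution $\bu\in\bH_0(\curl)$ of $L_\eps\bu=\eps\bh$.
The operator $G_\eps$ is selfadjoint and positive in $\bL^2_\eps$.
It equals $\kappa^{-2}$ on $\nabla H^1_0$ and hence commutes with $P_\eps$.
We set $R_\eps:=G_\eps P_\eps$.
If $Z$ is the map $\bu\mapsto\bz$ of Lemma~\ref{lem:decomposition} and $\iota\colon\bH^1_0\to\bL^2$ is the embedding, then
\begin{align}\label{eq:factor}
R_\eps=P_\eps\,\iota\,ZR_\eps.
\end{align}
So $R_\eps$ is compact.
Up to finitely many, its non-zero eigenvalues are the numbers $(\nu_j+\kappa^2)^{-1}$.
Finally let
\begin{align*}
\bN:=\{\bv\in\bL^2\colon L\bv=0\}\subset\bV,
\end{align*}
and let $\Pi$ be the orthogonal projection of $\bL^2$ onto $\bN$.
The next lemma shows that this subspace does not contribute to the leading asymptotics.
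Its proof uses once more that a smooth multiplier preserves gradients up to a compact correction.

\begin{lemma}\label{lem:negligible}
For each $\eps$ as in Section~\ref{subsec:assumptions} and each $M\in L^\infty(D,\C^{3\times3})$ we have $s_j(R_\eps M\Pi)=o(j^{-2/3})$.
\end{lemma}
\begin{proof}
The claim does not depend on the choice among equivalent scalar products.
The $\bL^2$-adjoint of $R_\eps$ is $\eps R_\eps\eps^{-1}$.
As $M$ is arbitrary, it suffices to treat $\Pi MR_\eps$, which equals $(\Pi MP_\eps\iota)(ZR_\eps)$ by \eqref{eq:factor}.
For $\bu=R_\eps\bh$ we have $\|\curl\bu\|^2+\kappa^2\la\eps\bu,\bu\ra=\la\eps\bh,R_\eps\bh\ra$.
Thus $\|ZR_\eps\bh\|_{\bH^1}\le C\|R_\eps^{1/2}\bh\|$, and $s_j(ZR_\eps)=O(j^{-1/3})$ by \eqref{eq:cavity}.
In view of \eqref{eq:fan} it remains to prove
\begin{align}\label{eq:third}
s_j(\Pi MP_\eps\iota)=o(j^{-1/3}).
\end{align}
Let $\delta>0$, and let $\chi\in C^\infty_c(D,[0,1])$ equal $1$ at all points of $D$ with distance at least $\delta$ from $\partial D$.
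We split
\begin{align}\label{eq:split}
\Pi MP_\eps\iota=\big(\Pi\chi MP_\eps+\Pi M[P_\eps,\chi]\big)\iota+\Pi MP_\eps(1-\chi)\iota.
\end{align}

\emph{the interior part:}
The elements of $\bN$ solve $\Delta\bv=\kappa^2\bv$.
By interior regularity $\chi\Pi$ is compact, and so is its adjoint $\Pi\chi$.
For $p\in H^1_0$ we have $P_\eps(\chi\nabla p)=-P_\eps(p\nabla\chi)$.
Hence $P_\eps\chi(I-P_\eps)$ is compact.
Subtracting its $\bL^2_\eps$-adjoint we see that $[P_\eps,\chi]$ is compact.
Since $s_j(\iota)=O(j^{-1/3})$, the singular values of the first term in \eqref{eq:split} are $o(j^{-1/3})$.

\emph{the boundary layer:}
Let $a_\delta$ be the volume of the $2\delta$-neighborhood of $\partial D$ in $\R^3$.
In a grid of cubes with side $\rho\le\delta/2$, at most $a_\delta\rho^{-3}$ cubes meet the set $\{x\in D\colon\chi(x)\neq1\}$.
If $\bz\in\bH^1_0$, extended by zero, has mean zero on each of them, then $\|(1-\chi)\bz\|\le\rho\|\bz\|_{\bH^1}$ by Poincar\'e's inequality.
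For $\rho=(3a_\delta/j)^{1/3}$ and large $j$ these are at most $j$ linear conditions.
Hence $s_{j+1}((1-\chi)\iota)\le(3a_\delta/j)^{1/3}$.

Altogether $\limsup_jj^{1/3}s_j(\Pi MP_\eps\iota)\le Ca_\delta^{1/3}$ with $C$ independent of $\delta$.
We let $\delta\to0$ and obtain \eqref{eq:third}.
\end{proof}

Next we pass from singular values to eigenvalues.
The following lemma belongs to the family of comparison theorems which goes back to Keldysh, see \cite[Chapter~V]{GK69}.
We derive the version that we need from Matsaev's theorem \cite[Chapter~III, \S6]{GK70}:
for $1<r<\infty$ the map $\mathcal T$, which sends a square matrix to its strictly upper triangular part, is bounded in the Schatten norm $(\sum_js_j^r)^{1/r}$, uniformly in the size of the matrix.

\begin{lemma}\label{lem:comparison}
Let $K$ and $K_0=K_0^*\ge0$ be compact operators in a separable Hilbert space, and let $j^{2/3}s_j(K_0)\to c>0$.
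Assume that for each $\eta>0$ the operator $K$ is similar to an operator $K_0+K_1$ with $\limsup_jj^{2/3}s_j(K_1)\le\eta$.
Let $\mu_j$ be the non-zero eigenvalues of $K$, repeated according to their algebraic multiplicity, ordered by decreasing modulus, and continued by zeros if necessary.
Then $j^{2/3}|\mu_j|\to c$, and for $\zeta\in\{-1,i,-i\}$
\begin{align}\label{eq:angle}
\#\{j\colon\Re(\zeta\mu_j)>s\}=o(s^{-3/2})\qquad\text{as }s\to0+.
\end{align}
\end{lemma}
\begin{proof}
We fix $\eta$ and may assume that $K=K_0+K_1$.

\emph{matrices:}
First let the space be finite-dimensional.
In a suitable orthonormal basis $K$ is upper triangular with diagonal part $K_d=\diag(\mu_j)$.
Since $\mathcal TK^*=0$ and $K-K^*=K_1-K_1^*$, we have
\begin{align*}
K_d=K_0+Y,\qquad Y:=K_1-\mathcal T(K_1-K_1^*).
\end{align*}
For $l\ge1$ we split the singular value decomposition of $K_1$ into its first $l$ terms and the rest.
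To the corresponding parts of $Y$ we apply Matsaev's theorem with $r=5/4$ and $r=2$ respectively.
With $s_l\le(l^{-1}\sum_js_j^r)^{1/r}$ and \eqref{eq:fan} we get
\begin{align*}
s_{2l}(Y)\le\omega_l:=C\Big(\frac1l\sum_{j\le l}s_j(K_1)^{5/4}\Big)^{4/5}+C\Big(\frac1l\sum_{j>l}s_j(K_1)^2\Big)^{1/2}
\end{align*}
with an absolute constant $C$.
As $s_j(K_d)=|\mu_j|$, another use of \eqref{eq:fan} shows
\begin{align}\label{eq:sandwich}
s_{j+2l}(K_0)-\omega_l\le|\mu_j|\le s_{j-2l}(K_0)+\omega_l\qquad\text{for }j>2l.
\end{align}
Moreover, the selfadjoint parts satisfy $\Re(\zeta K_d)\le\Re(\zeta Y)$, and $s_{4l}(\Re(\zeta Y))\le\omega_l$.
By the min-max principle
\begin{align}\label{eq:count}
\#\{j\colon\Re(\zeta\mu_j)>\omega_l\}\le4l.
\end{align}

\emph{operators:}
In the general case we compress $K_0$ and $K_1$ to an increasing sequence of finite-dimensional subspaces with dense union.
This does not increase the singular values of $K_1$.
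The compressions converge in norm, and hence their singular values and their non-zero eigenvalues converge, multiplicities included \cite[Chapters~I, II]{GK69}.
So \eqref{eq:sandwich} and \eqref{eq:count} remain valid.

\emph{asymptotics:}
We have $\sum_{j\le l}j^{-5/6}\le6l^{1/6}$ and $\sum_{j>l}j^{-4/3}\le3l^{-1/3}$.
Thus $\limsup_ll^{2/3}\omega_l\le C_2\eta$ with an absolute constant $C_2$.
Let $0<\theta<1/2$ and choose $l=\lceil\theta j\rceil$ in \eqref{eq:sandwich}.
Then the lower and the upper limit of $j^{2/3}|\mu_j|$ lie between
\begin{align*}
c(1+2\theta)^{-2/3}-C_2\eta\theta^{-2/3}\qquad\text{and}\qquad c(1-2\theta)^{-2/3}+C_2\eta\theta^{-2/3}.
\end{align*}
The numbers $\mu_j$ do not depend on $\eta$.
We let first $\eta\to0$ and then $\theta\to0$ to obtain $j^{2/3}|\mu_j|\to c$.
Finally, for small $s$ and $l=\lceil(2C_2\eta/s)^{3/2}\rceil$ we have $\omega_l\le s$.
As $\eta$ is arbitrary, \eqref{eq:count} implies \eqref{eq:angle}.
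\end{proof}

We are ready for the third main result.

\begin{theorem}\label{thm:weyl}
Let the assumptions of Theorem~\ref{thm:definite} hold, and let $c_\eps$ and $c_I=|D|/(3\pi^2)$ be given by \eqref{eq:cavity}.
Then the number $N(t)$ of transmission eigenvalues with $|\lambda|\le t$, counted with multiplicity, satisfies
\begin{align*}
N(t)=(c_\eps+c_I)\,t^{3/2}+o(t^{3/2})\qquad\text{as }t\to\infty.
\end{align*}
For each $\alpha>0$ only $o(t^{3/2})$ of these eigenvalues lie outside of the sector $|\arg\lambda|<\alpha$.
\end{theorem}
\begin{proof}
We fix $\kappa$ such that $S$ is an isomorphism, see Proposition~\ref{prop:bijective}.

\emph{reduction to a compact operator:}
The restriction of $P_\eps$ to $\bU$ is a bounded projection with kernel $\nabla H^1_0$.
For $\bv\in\bV$ we have $LR_I\bv=\bv$.
Hence $B_{P_\eps}=B_2B_1$ with
\begin{align*}
B_1&\colon\bX\to\bV_\eps\times\bV,&B_1(\bu,\bv)&:=(P_\eps\bu,R_I\bv),\\
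B_2&\colon\bV_\eps\times\bV\to\bL^2\times\bU',&B_2(\bh,\by)&:=(\eps\bh,L\by).
\end{align*}
Let $(\bu,\bv)=S^{-1}B_2(\bh,\by)$.
The second equation reads $L\bv=L\by$.
So $\bv=\by+\Gamma(\bh,\by)$ with a bounded operator $\Gamma\colon\bV_\eps\times\bV\to\bN$, and in particular $(\bu,\bv)\in\bX$.
The first equation reads $L_\eps\bu=\eps\bh+Q\bv$.
Since $\bu\in\bH_0(\curl)$, it implies $P_\eps\bu=R_\eps(\bh+\eps^{-1}Q\bv)$.
Therefore
\begin{align}\label{eq:K}
K:=B_1S^{-1}B_2=
\begin{pmatrix}R_\eps&R_\eps\eps^{-1}Q\\0&R_I\end{pmatrix}
+\begin{pmatrix}R_\eps\eps^{-1}Q\,\Pi\\R_I\Pi\end{pmatrix}\Gamma.
\end{align}
This operator is compact.
It has the same non-zero eigenvalues as $S^{-1}B_{P_\eps}=(S^{-1}B_2)B_1$, with the same algebraic multiplicities.
By Lemma~\ref{lem:mult} the transmission eigenvalues are thus the numbers $\lambda_j=\mu_j^{-1}-\kappa^2$, where $\mu_j$ runs through the non-zero eigenvalues of $K$.
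Only the finitely many $j$ with $\lambda_j=0$ have to be discarded.

\emph{comparison with the cavities:}
We equip $\bV_\eps\times\bV$ with the scalar product of $\bL^2_\eps\times\bL^2$.
Then $K_0:=\diag(R_\eps,R_I)$ is selfadjoint and non-negative, and $j^{2/3}s_j(K_0)\to(c_\eps+c_I)^{2/3}$ by \eqref{eq:cavity}.
For $\eta>0$ consider $K_\eta:=\diag(\eta I,I)\,K\diag(\eta^{-1}I,I)$.
This conjugation multiplies the entry $R_\eps\eps^{-1}Q$ of the first matrix in \eqref{eq:K} by $\eta$ and leaves its diagonal unchanged.
By Lemma~\ref{lem:negligible}, applied to $\eps$ and to $I$, the last term in \eqref{eq:K} has singular values $o(j^{-2/3})$, and it keeps this property after the conjugation.
Hence
\begin{align*}
\limsup_jj^{2/3}s_j(K_\eta-K_0)\le C\eta
\end{align*}
with $C$ independent of $\eta$.
Lemma~\ref{lem:comparison} yields $|\lambda_j|\sim(j/(c_\eps+c_I))^{2/3}$, which is the formula for $N(t)$.

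\emph{the angular distribution:}
Let $|\lambda_j|\le t$ and $|\arg\lambda_j|\ge\alpha$.
Except for finitely many $j$ we then have $|\mu_j|\ge1/(2t)$ and $|\arg\mu_j|\ge\alpha/2$.
So there is $\gamma>0$, depending only on $\alpha$, such that $\Re(\zeta\mu_j)>\gamma/t$ for some $\zeta\in\{-1,i,-i\}$.
The last claim follows from \eqref{eq:angle}.
\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}

We have shown that for non-magnetic media a sign condition near the boundary suffices for the discreteness of the electromagnetic transmission eigenvalues (Theorem~\ref{thm:definite}) and for their Weyl law (Theorem~\ref{thm:weyl}).
Neither result needs smoothness or isotropy of the permittivity.
Since the corrected multipliers make the estimates local, we could also join parts of the boundary with opposite signs and prove discreteness for transversal contrasts (Theorem~\ref{thm:transversal}).

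Several questions are not answered here.
Lemma~\ref{lem:virial} uses bounded difference quotients of $Q$, and so it does not cover a contrast which jumps from one sign to the other on $\partial D$.
Matrix contrasts which are indefinite on an open part of $\partial D$ are not covered either.
Finally, Theorem~\ref{thm:weyl} counts complex eigenvalues.
It says nothing about the number of real ones, nor does it extend the completeness result of \cite{HM18} to rough media.

\end{document}
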